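\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Bernstein--Sato polynomials of ideals and of their general elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\u{a} and Popa showed that the largest root of the reduced Bernstein--Sato polynomial of a general element of an ideal $\fa$ is a root of the Bernstein--Sato polynomial of $\fa$. We prove this for the largest root in every class modulo $\ZZ$, with multiplicities, and control all other roots up to integer shifts. We extend the comparison to any number of general elements, and prove a converse when this number exceeds the analytic spread. Examples show that the results are sharp.
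\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex variety $X$ of dimension $n$ and a point $x\in X$. A nonzero function $f$ vanishing at $x$ has a local Bernstein--Sato polynomial $b_{f,x}(s)$, and its \emph{minimal exponent} is the negative of the largest root of $\wt b_{f,x}(s)=b_{f,x}(s)/(s+1)$. Budur, Musta\c{t}\u{a} and Saito \cite{BMS} attached a Bernstein--Sato polynomial $b_{\fa,x}(s)$ to every nonzero ideal $\fa$ vanishing at $x$. Choose generators $f_1,\dots,f_r$ of $\fa$ near $x$. By \emph{general elements} of $\fa$ we mean linear combinations of the $f_i$ whose coefficients lie in a suitable dense Zariski open set.

Musta\c{t}\u{a} and Popa defined the \emph{generic minimal exponent} $\overline\alpha_x(\fa)$ as the minimal exponent of a general element $f$. Their main theorem \cite[Theorem~5.17]{MP} says that $-\overline\alpha_x(\fa)$, when finite, is a root of $b_{\fa,x}$. The proof combines Hodge ideals with the description in \cite{Mus} of $b_\fa$ as the reduced Bernstein--Sato polynomial of $\sum y_if_i$. It accounts for one root of $\wt b_{f,x}$, without its multiplicity.

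The purpose of this paper is to treat all roots, their multiplicities, and any number of general elements. Call a root $\rho$ of a polynomial $q$ \emph{leading} if none of $\rho+1,\rho+2,\dots$ is a root of $q$. Let $q^{\lead}$ be the monic factor of $q$ formed by the leading roots, with their full multiplicities. After some preparation in Section~2, we prove our main result, Theorem~\ref{thm:one}, in Section~3. For a general element $f$ of $\fa$, it gives
$$\wt b_{f,x}^{\,\lead}(s)\ \big|\ b_{\fa,x}(s)\qquad\text{and}\qquad
\wt b_{f,x}(s)\ \Big|\prod_{0\le p\le n-2\overline\alpha_x(\fa)} b_{\fa,x}(s+p).$$
In particular, every root of $\wt b_{f,x}$ greater than $-\overline\alpha_x(\fa)-1$ is a root of $b_{\fa,x}$, of at least the same multiplicity.

In Section~4 we consider the ideal $\fb$ generated by $k$ general elements. Theorem~\ref{thm:several} states that
$$b_{\fb,x}^{\lead}(s)\ \big|\ (s+k)\,b_{\fa,x}(s)\qquad\text{and}\qquad
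b_{\fb,x}(s)\ \Big|\ (s+k)\prod_{p=0}^{m} b_{\fa,x}(s+p)\quad(m\gg0).$$
It also shows that the minimal exponent of every singular complete intersection of general elements gives a root of $b_{\fa,x}$. In Section~5 we prove a converse. If $\ell\le n$ is the analytic spread of $\fa$ at $x$, then by Theorem~\ref{thm:red} we have
$$b_{\fa,x}\ \big|\ b_{\fb,x}\qquad\text{and}\qquad b_{\fa,x}^{\lead}=b_{\fb,x}^{\lead}\qquad\text{for }k>\ell.$$
For $k=\ell$, the divisibility holds up to the factor $(s+1)\cdots(s+\ell-1)$.

One would like to have simply $\wt b_{f,x}\mid b_{\fa,x}$. In Section~6 we show that this fails, already at the root $-\overline\alpha_x(\fa)-1$, and that $b_{\fa,x}$ can be equal to $\wt b_{f,x}^{\,\lead}$. We also show that the product of shifts cannot be replaced by their least common multiple, that each of $s+1,\dots,s+\ell-1$ is needed when $k=\ell$, and that no fixed $k$ guarantees $b_{\fa,x}=b_{\fb,x}$, even on a surface. We do not determine, for an individual ideal, which non-leading roots of $\wt b_{f,x}$ are roots of $b_{\fa,x}$.

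The proofs in Sections~3 and~4 rest on one observation: differentiating with respect to the coefficients of the general elements can enlarge the lattice that defines the Bernstein--Sato polynomial, but it preserves the generalized eigenspaces of $s$. This is close in spirit to the theorem of Dimca, Maisonobe, Saito and Torrelli \cite{DMST} that $V$-filtrations commute with transversal restriction. The trivial factor is handled for $k=1$ by Saito's microlocalization \cite{Sai}. For arbitrary $k$ we use a torsion submodule that Dirks \cite{Dir} studied for complete intersections.

\section{Basic constructions}

Here we recall the filtered module that computes the Bernstein--Sato polynomial, and we replace general coefficients by indeterminates. We shrink $X$ so that it is affine, with algebraic coordinates $x_1,\dots,x_n$, and $\fa=(f_1,\dots,f_r)$ with all $f_i\neq0$.

Put $[\theta]_d=\theta(\theta+1)\cdots(\theta+d-1)$. For variables $z=(z_1,\dots,z_k)$, let $z^{(d)}$ be the set of monomials of degree $d$. The Euler operator $\theta=\sum z_j\partial_{z_j}$ satisfies
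\begin{equation}\label{eq:euler}
[\theta+k]_d=\sum_{|\nu|=d}\frac{d!}{\nu!}\,\partial_z^\nu z^\nu,\qquad
[-\theta]_d=(-1)^d\sum_{|\nu|=d}\frac{d!}{\nu!}\,z^\nu\partial_z^\nu .
\end{equation}

Let $K$ be a finitely generated extension of $\CC$, let $R$ be the local ring of $X_K$ at $x$, and let $D_R$ be its ring of $K$-linear differential operators. Suppose that $\phi_1,\dots,\phi_k$ generate a nonzero proper ideal $\fb$ of $R$. We put
$$B=R[z_1,\dots,z_k]\,e,\qquad e=\exp\Big(-\sum_jz_j\phi_j\Big),\qquad s=\sum_jz_j\partial_{z_j}.$$
The ring $\cD=D_R\langle z,\partial_z\rangle$ acts on $B$ by the usual rules of differentiation. With $t_j=-\partial_{z_j}$ and $\partial_{t_j}=z_j$, this is the direct image of $R$ by the graph embedding of $\phi$, and $s=-\sum\partial_{t_j}t_j$. Grade $\cD$ by $\deg D_R=0$, $\deg\partial_{z_j}=1$ and $\deg z_j=-1$, and set
$$G^p=\cD_{\ge p}\,e=\sum_{d\ge0}D_R\,z^{(d)}\fb^{d+p}e\qquad(p\in\ZZ),$$
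where $\fb^i=R$ for $i\le0$. The Bernstein--Sato polynomial $b_\fb$ is the monic generator of $\{q\mid q(s)e\in G^1\}$. It exists, is independent of the generators, and has negative rational roots \cite[\S2.4, Theorems~2 and~2.5]{BMS}. Since $Ps=(s+p)P$ for $P\in\cD_p$, we have
\begin{equation}\label{eq:shift}
b_\fb(s+p)\,G^p\subseteq G^{p+1}\qquad\text{for all }p\in\ZZ.
\end{equation}
Results quoted over $\CC$ apply over $K$, because $\overline K$ is abstractly isomorphic to $\CC$ and the constructions commute with the faithfully flat extension $K\subseteq\overline K$.

\begin{lemma}\label{lem:comp}
Let $M$ be a $\QQ[s]$-module with an exhaustive decreasing filtration by submodules $G^p$. Suppose that $b(s+p)G^p\subseteq G^{p+1}$ for all $p$, where $b\neq0$ has only rational roots, all in $[-\alpha_1,-\alpha_0]$. For $\alpha\in\QQ$, the generalized $(-\alpha)$-eigenspace of $s$ on $M/G^p$ is independent of $p\gg0$. Denote it by $M_\alpha$, and denote by $v_\alpha$ and $W_\alpha$ the projections to $M_\alpha$ of an element $v$ and a subset $W$ of $M$. Then:
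\begin{enumerate}
\item[i)] $(G^p)_\alpha=(G^{p+1})_\alpha$ unless $b(p-\alpha)=0$. Hence $(G^p)_\alpha=0$ for $\alpha<p+\alpha_0$, and $(G^1)_\alpha=M_\alpha$ for $\alpha>\alpha_1$.
\item[ii)] $v\in G^p$ if and only if $v_\alpha\in(G^p)_\alpha$ for all $\alpha$.
\item[iii)] Let $L$ be an additive endomorphism of $M$ such that $Ls=(s+d)L$ and $LG^p\subseteq G^{p-c}$ for some integers $c,d$ and all $p$. Then $L$ induces maps $M_\alpha\to M_{\alpha+d}$, and $L(v_\alpha)=(Lv)_{\alpha+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $M/G^p$ is killed by a product of shifts of $b$, so $M/G^p$ is the direct sum of its generalized eigenspaces. Taking such an eigenspace is exact on torsion modules, and $-\alpha$ occurs in $G^p/G^{p+1}$ only if $b(p-\alpha)=0$. This gives the independence of $p$, as well as i) and ii). For iii), use the induced map $M/G^p\to M/G^{p-c}$ with $p\gg0$.
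\end{proof}

\begin{remark}\label{rmk:V}
The lemma applies to $B$, and $\bigoplus_\alpha B_\alpha$ is a $\cD$-module. The filtration $G$ is cofinal with the Kashiwara--Malgrange filtration $V$ \cite[\S2.1]{BMS}. Therefore $V^\alpha B=\{v\mid v_\beta=0\text{ for }\beta<\alpha\}$ and $B_\alpha=\mathrm{Gr}_V^\alpha B$. It follows that $\bigoplus_\alpha B_\alpha$ is the specialization of $B$, a module of nearby cycles \cite[\S1.3]{BMS}. It is holonomic, hence of finite length over $\cD$. For $k=1$, the order of nilpotence of $s+\alpha$ on $e_\alpha$ has been studied by L\H{o}rincz and Yang \cite{LY}.
\end{remark}

From now until the end of Section~5, we take indeterminates $\lambda_{ji}$, for $1\le j\le k$ and $1\le i\le r$, and put
$$K=\CC(\lambda_{ji}),\qquad \phi_j=\sum_i\lambda_{ji}f_i,\qquad\fb=(\phi_1,\dots,\phi_k)\subseteq R.$$
We write $b_\fa$ for $b_{\fa R}=b_{\fa,x}$. The next lemma reduces all our theorems to this generic ideal $\fb$. For a single function, a statement of this kind is due to Bahloul \cite{Bah}.

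\begin{lemma}\label{lem:generic}
Let $\fb_\lambda$ be the ideal obtained by specializing $(\lambda_{ji})$ to $\lambda\in\CC^{kr}$. For general $\lambda$ we have $b_{\fb_\lambda,x}=b_\fb$.
\end{lemma}

\begin{proof}
Let $T$ be a dense affine open subset of $\mathbf A^{kr}$ and let $S=\mathcal O(X\times T)$. Define $\cD_T$, $B_T$ and $G_T^p$ as above, using $S$ and the differential operators relative to $T$. Then $P_T=\bigoplus_pG_T^p/G_T^{p+1}$ is a cyclic $\cD_T$-module.

Filter $\cD_T$ by the total degree in $\partial_x,z,\partial_z$. The associated graded ring is a polynomial ring over $S$. Given a cyclic module $\cD_Tu$, generic freeness applied to its associated graded module shows that $\cD_Tu$ and $\cD_Tu/Su$ are flat over $T$, after shrinking $T$. For each of the finitely many monic divisors $q$ of $b_\fb$, let $u_q\in G^0_T/G^1_T$ be the class of $q(s)e$. Applying the preceding remark to $P_T$, $\cD_Tu_q$ and $P_T/\cD_Tu_q$, we may assume that $P_T$ and all $P_T/Su_q$ are flat over $T$.

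Each $B_T/G_T^p$ is then flat, being a union of iterated extensions of summands of $P_T$. So the formation of $P_T$ commutes with passing to the fiber over any point $t\in T$, closed or not. Moreover, the fiber of $Su_q$ injects into that of $P_T$. Hence the Bernstein--Sato polynomial at $x$ of the fiber over $t$ divides $q$ if and only if $(x,t)$ lies outside the closed set $\mathrm{Supp}(Su_q)$. For every $q$, this condition is the same at the generic point and at a general closed point of $T$.
\end{proof}

To compare $\fb$ with $\fa$, we compute $b_\fa$ using the redundant generators $\phi_1,\dots,\phi_k,f_1,\dots,f_r$. The corresponding module is
$$B'=R[z,w]\,e',\qquad e'=\exp\Big(-\sum_jz_j\phi_j-\sum_iw_if_i\Big),$$
with filtration $G'$ and ring of operators $\cD'$. The projection $B'\to B'/(w)B'=B$ commutes with $D_R$ and with $s$. It maps $G'^p$ onto
$$H^p=\sum_{d\ge0}D_R\,z^{(d)}\fa^{d+p}e .$$
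By \eqref{eq:shift} for $B'$, we have
\begin{equation}\label{eq:H}
b_\fa(s+p)H^p\subseteq H^{p+1}\qquad\text{and}\qquad z_jH^p\subseteq H^{p-1}.
\end{equation}

Finally, let $\nabla_{ji}$ denote differentiation with respect to $\lambda_{ji}$, on $B$ or on $B'$. These operators commute with each other and with $z,\partial_z,w,\partial_w,s$, and $[\nabla_{ji},D_R]\subseteq D_R$. We write $\nabla^\gamma$ for a monomial in them. Since $\nabla_{ji}e=-z_jf_ie\in G^{-1}$, we have $\nabla_{ji}G^p\subseteq G^{p-1}$. So $\nabla_{ji}$ acts on every $B_\alpha$, by Lemma~\ref{lem:comp}iii). The same formula for $\nabla_{ji}e$ shows that for $p\ge0$
\begin{equation}\label{eq:nabla}
H^p=\sum_\gamma D_R\nabla^\gamma(\fa^pe),\qquad\text{hence}\qquad
(H^p)_\alpha=\sum_\gamma D_R\nabla^\gamma(\fa^pe_\alpha).
\end{equation}

\section{One general element}

We now prove the main result. If $\overline\alpha_x(\fa)=\infty$, then $\wt b_{f,x}=1$ for general $f$, so we exclude this case.

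\begin{theorem}\label{thm:one}
Let $f$ be a general element of $\fa$, and put
$$c(s)=\gcd\big(\wt b_{f,x}(s),\,b_{\fa,x}(s)\big),\qquad m=\lfloor n-2\overline\alpha_x(\fa)\rfloor .$$
Then $\wt b_{f,x}(s)$ divides $c(s)c(s+1)\cdots c(s+m)$. In particular, $\wt b_{f,x}^{\,\lead}$ divides $b_{\fa,x}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}, we may work over $K$, with $k=1$. Write $\wt b=b_\fb/(s+1)$ and $\overline\alpha=\overline\alpha_x(\fa)$, and consider
$$\wt B=R[z,z^{-1}]\,e,\qquad \wt G^p=\sum_{i\ge p}D_R[s]\,z^{-i}e,\qquad
\wt H^p=\sum_\gamma\nabla^\gamma\wt G^p=z^{-p}\wt H^0 .$$
We use two results of Saito \cite[Proposition~0.3 and Theorem~0.4]{Sai}: the polynomial $\wt b$ generates the ideal $\{q\mid q(s)e\in\wt G^1\}$, and its roots lie in $[-(n-\overline\alpha),-\overline\alpha]$. The first gives $\wt b(s+p)\wt G^p\subseteq\wt G^{p+1}$, so Lemma~\ref{lem:comp} applies to $(\wt B,\wt G)$.

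We claim that $\wt H^{m+1}\subseteq\wt G^1$. Since $\nabla_{1i}\wt G^p\subseteq\wt G^{p-1}$, the operators $\nabla_{1i}$ act on each $\wt B_\alpha$. If $\alpha\le n-\overline\alpha$, then $\alpha<m+1+\overline\alpha$, so $(\wt G^{m+1})_\alpha=0$, and therefore $(\wt H^{m+1})_\alpha=0$. If $\alpha>n-\overline\alpha$, then $(\wt G^1)_\alpha=\wt B_\alpha$. The claim follows from Lemma~\ref{lem:comp}ii).

Next, \eqref{eq:H} and \eqref{eq:nabla} give $zH^1\subseteq H^0\subseteq\wt H^0$. Hence $b_\fa(s)e\in H^1\subseteq\wt H^1$. We also have $\wt b(s)e\in\wt G^1\subseteq\wt H^1$, so $c(s)e\in\wt H^1$. Applying the operators in $D_R[s]z^{-p}\nabla^\gamma$ to this relation, we get $c(s+p)\wt H^p\subseteq\wt H^{p+1}$ for all $p$. Thus
$$c(s)c(s+1)\cdots c(s+m)\,e\in\wt H^{m+1}\subseteq\wt G^1,$$
which proves the first assertion.

If $\rho$ is a leading root of $\wt b$, then $c(\rho+p)\ne0$ for $p\ge1$, since $c$ divides $\wt b$. So $\rho$ has the same multiplicity in $c$ as in $\wt b$.
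\end{proof}

\begin{remark}
Suppose that $\fa$ is contained in the ideal of $R$ generated by $\phi_1$ and its partial derivatives. Then $\nabla_{1i}e\in D_R[s]e$, so $\wt H^p=\wt G^p$, and the proof gives $\wt b_{f,x}\mid b_{\fa,x}$. This applies, for instance, to $\fa=(x_1^{a_1},\dots,x_n^{a_n})$.
\end{remark}

\section{Several general elements}

This section extends the comparison to $k$ general elements, which need not form a regular sequence. When they do, we denote by $\wt\alpha_x(\fb)$ the minimal exponent at $x$ of the complete intersection they define, in the sense of \cite{CDMO}. We recall its definition in the proof below.

\begin{theorem}\label{thm:several}
Let $\fb$ be generated by $k\ge1$ general elements of $\fa$.
\begin{enumerate}
\item[i)] $b_{\fb,x}^{\lead}(s)$ divides $(s+k)\,b_{\fa,x}(s)$.
\item[ii)] $b_{\fb,x}(s)$ divides $(s+k)\prod_{p=0}^mb_{\fa,x}(s+p)$ for $m\gg0$.
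\item[iii)] If $k\le\mathrm{codim}_xV(\fa)$ and $\wt\alpha_x(\fb)$ is finite, then $-\wt\alpha_x(\fb)$ is a root of $b_{\fa,x}$.
\end{enumerate}
\end{theorem}

We work over $K$. Call $v\in B_\alpha$ \emph{torsion} if $z^{(d)}v=0$ for some $d$.

\begin{lemma}\label{lem:torsion}
If $v\in B_\alpha$ is torsion and nonzero, then $i=\alpha-k$ is a nonnegative integer, $(s+\alpha)v=0$, and $v\in\sum_{|\nu|=i}\QQ\,\partial_z^\nu z^\nu v$. Moreover, if $m\ge\alpha$ is a nonnegative integer, then $(H^m)_\alpha$ consists of torsion elements.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, $v$ is killed by the squarefree polynomial $[s+k]_d$. It is also killed by a power of $s+\alpha$, which gives the first two assertions. Then $[s+k]_i\,v=(-1)^i\,i!\,v$, and \eqref{eq:euler} gives the third. Finally, $e_\beta=0$ for $\beta\le0$ by Lemma~\ref{lem:comp}i). Hence $z^{(m)}(H^m)_\alpha\subseteq(H^0)_{\alpha-m}=0$, by \eqref{eq:H} and \eqref{eq:nabla}.
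\end{proof}

The following lemma is the reason that a single extra factor suffices in ii).

\begin{lemma}\label{lem:bertini}
There is $m_0\geq 0$ such that $(H^{m_0})_k\subseteq(G^0)_k$.
\end{lemma}

\begin{proof}
We first check that $B/G^0$ is supported on $V(\fa)$. Localize at a prime of $R$ not containing $\fa$. If some $\phi_j$ becomes a unit, then $z^\nu\phi_j^{|\nu|}e\in G^0$ gives $z^\nu e\in G^0$ for all $\nu$. Otherwise, Bertini's theorem says that $V(\fb)$ is smooth of codimension $k$ at this prime. So there are $K$-derivations $\xi_j$ with $\xi_j(\phi_l)=\delta_{jl}$, and $z^\nu e=\pm\xi^\nu e\in G^0$. This proves the assertion. The direct summand $B_k/(G^0)_k$ is then supported on $V(\fa)$ as well.

Let $Q=\{v\in B_k\mid z_1v=\dots=z_kv=0\}$. This is a $D_R$-module preserved by all $\nabla_{ji}$. For a submodule $Q_1\subseteq Q$ we have $\cD Q_1=\sum_\nu\partial_z^\nu Q_1$, whose component in $B_k$ is $Q_1$. Hence $Q$ has finite length, by Remark~\ref{rmk:V}. There is therefore a smallest submodule $Q'\subseteq Q$ such that $Q/Q'$ is supported on $V(\fa)$. The first paragraph gives $Q'\subseteq(G^0)_k$.

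By minimality, $Q'$ has no nonzero quotient supported on $V(\fa)$. The map $Q'\to Q/Q'$ induced by $\nabla_{ji}$ is $D_R$-linear, because $[\nabla_{ji},D_R]\subseteq D_R$. It is thus zero, and $\nabla_{ji}Q'\subseteq Q'$.

By Lemma~\ref{lem:torsion}, the elements of $\fa^ke_k$ are torsion, while $B_{k-1}$ has no nonzero torsion. So $\fa^ke_k\subseteq Q$. Since $\fa$ is finitely generated, $\fa^{m_0}e_k\subseteq Q'$ for some $m_0$. Now \eqref{eq:nabla} gives $(H^{m_0})_k\subseteq Q'\subseteq(G^0)_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
For i), let $-\alpha$ be a leading root of $b_\fb$, of multiplicity $\mu$. Lemma~\ref{lem:comp}i) gives $(G^1)_\alpha=0$ and $(G^0)_{\alpha-1}=0$. The first equality shows that the annihilator of $e_\alpha$ in $\QQ[s]$ is generated by $(s+\alpha)^\mu$. The second gives $e_{\alpha-1}=0$, hence $(H^0)_{\alpha-1}=0$ by \eqref{eq:nabla}. So $(H^1)_\alpha$ is killed by every $z_j$, and therefore by $s+k=\sum\partial_{z_j}z_j$. Since $b_\fa(s)e\in H^1$, we obtain $(s+k)b_\fa(s)e_\alpha=0$, as required.

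For ii), it suffices by \eqref{eq:H} to show that $(s+k)H^m\subseteq G^1$ for $m\gg0$. Let $-\alpha_1$ be the smallest root of $b_\fb$, and take $m\ge m_0+\alpha_1$ and $v\in H^m$. By Lemma~\ref{lem:comp}, we need to show that $(s+k)v_\alpha\in(G^1)_\alpha$ for all $\alpha\le\alpha_1$. For such $\alpha$, the element $v_\alpha$ is torsion by Lemma~\ref{lem:torsion}. So $(s+k)v_\alpha=0$ unless $\alpha=k+i$ for an integer $i\ge1$. In that case Lemmas~\ref{lem:torsion} and~\ref{lem:bertini} give
$$v_\alpha\in\sum_{|\nu|=i}\partial_z^\nu(H^{m-i})_k\subseteq\sum_{|\nu|=i}\partial_z^\nu(G^0)_k\subseteq(G^1)_\alpha .$$

We turn to iii). By \cite[Theorem~1.6]{Dir}, $-\wt\alpha_x(\fb)$ is the largest root of $b_{\fb,x}(s)/(s+k)$, so Lemma~\ref{lem:generic} again allows us to work over $K$. The definition in \cite{CDMO} is as follows. If $e\notin V^kB$, then $\wt\alpha_x(\fb)=\sup\{\gamma\mid e\in V^\gamma B\}$. Otherwise, it is the supremum of the numbers $k-1+q+\gamma$, with $q\in\NN$ and $\gamma\in(0,1]\cap\QQ$, such that $z^\nu e\in V^{k-1+\gamma}B$ for all $|\nu|\le q$.

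Since $B_\beta$ has no nonzero torsion for $\beta<k$, the last condition holds if and only if $e_\beta$ is torsion for all $\beta<k-1+q+\gamma$. In both cases, then, $\alpha=\wt\alpha_x(\fb)$ is the smallest number such that $e_\alpha$ is not torsion. As $e_{\alpha-1}$ is torsion, so is $(H^0)_{\alpha-1}$ by \eqref{eq:nabla}, and so is $(H^1)_\alpha$ by \eqref{eq:H}. Thus $b_\fa(s)e_\alpha$ is torsion, which forces $b_\fa(-\alpha)=0$.
\end{proof}

\section{General reductions}

We now go in the opposite direction and recover the roots of $b_{\fa,x}$ from general elements. Let $\ell$ be the analytic spread of $\fa$ at $x$, that is, the dimension of $\bigoplus_d\fa^d/\fm_x\fa^d$. Generic linear forms give a system of parameters of this ring, so $\fa R$ is integral over $(\phi_1,\dots,\phi_\ell)$; see \cite[Chapter~8]{HS}. Recall that the Bernstein--Sato polynomial is not invariant under integral closure \cite[\S4.6]{BMS}.

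\begin{theorem}\label{thm:red}
Let $\fb$ be generated by $k\ge\ell$ general elements of $\fa$.
\begin{enumerate}
\item[i)] $b_{\fb,x}(s)$ divides $\prod_{p=0}^{\ell-1}b_{\fa,x}(s+p)$.
\item[ii)] If $k=\ell$, then $b_{\fa,x}(s)$ divides $(s+1)\cdots(s+\ell-1)\,b_{\fb,x}(s)$.
\item[iii)] If $k>\ell$, then $b_{\fa,x}$ divides $b_{\fb,x}$, and $b_{\fa,x}^{\lead}=b_{\fb,x}^{\lead}$.
\end{enumerate}
\end{theorem}

We need an elementary form of a familiar fact: the direct image of $\cD$-modules by a map that is finite on their support is exact and faithful.

\begin{lemma}\label{lem:finite}
Let $S$ be a commutative $\QQ$-algebra and let $M$ be a module over $S[w_1,\dots,w_r]\langle\partial_w\rangle$. Suppose that for each $i$, every element of $M$ is killed by a monic polynomial in $\partial_{w_i}$ with coefficients in $S$.
\begin{enumerate}
\item[i)] Each $w_i$ acts injectively on $M/(w_1,\dots,w_{i-1})M$.
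\item[ii)] If $u\in M$ and $\partial_w^\nu u\in(w)M$ for all $\nu$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w_1v=0$, commuting with $w_1$ shows that the annihilator of $v$ in the polynomial ring $S[\partial_{w_1}]$ is closed under differentiation. It contains a monic polynomial, hence it contains $1$. Since $M/w_1M$ satisfies the hypothesis for the remaining variables, i) follows by induction.

For ii), let $M_0$ be the submodule generated by $u$. As an $S[w]$-module, it is generated by finitely many of the $\partial_w^\nu u$. By i), the first Koszul homology of $M/M_0$ with respect to $w$ vanishes, so $M_0\cap(w)M=(w)M_0$. Hence $M_0=(w)M_0$, and $M_0$ is killed by some $F\in S[w]$ with $F(0)=1$. The annihilator of $M_0$ in $S[w]$ is closed under all $\partial/\partial w_i$. It therefore contains $\sum_\nu(-w)^\nu\partial_w^\nu(F)/\nu!=F(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
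We work over $K$. The Brian\c{c}on--Skoda theorem says that $\overline{I^{d+\ell}}\subseteq I^{d+1}$ for an ideal $I$ with $\ell$ generators in a regular local ring \cite[Theorem~13.3.3]{HS}. Thus $\fa^{d+\ell}\subseteq\fb^{d+1}$ for $d\ge0$, and $H^\ell\subseteq G^1$. Together with \eqref{eq:H}, this proves i).

For the rest, consider the graded $\cD'$-module $P=\bigoplus_pG'^p/G'^{p+1}$. It is generated by the class $\overline e\in P^0$ of $e'$, and $b_\fa$ generates the annihilator of $\overline e$ in $\QQ[s]$. Put $S=R[\partial_{z_1},\dots,\partial_{z_\ell}]$. An equation of integral dependence of $f_i$ over $(\phi_1,\dots,\phi_\ell)$ gives a homogeneous element $F_i\in S[\partial_{w_i}]$, monic in $\partial_{w_i}$, with $F_i\overline e=0$. Taking commutators with $F_i$ is a locally nilpotent operation on $\cD'$, so every element of $P$ is killed by a power of $F_i$. Hence Lemma~\ref{lem:finite} applies to $P$. If $k>\ell$, it also applies with the variables $w_1,\dots,w_r,z_k$, since $\phi_k$ is integral over $(\phi_1,\dots,\phi_\ell)$.

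We next show that
\begin{equation}\label{eq:strict}
G'^0\cap(w)B'=\sum_iw_iG'^1 .
\end{equation}
Suppose that $\sum w_iv_i\in G'^0$, with all $v_i\in G'^p$ and $p\le0$. The classes $\overline v_i\in P^p$ satisfy $\sum w_i\overline v_i=0$. By Lemma~\ref{lem:finite}i) this is a Koszul relation, so $\overline v_i=\sum_lw_l\overline v_{il}$ with $v_{il}=-v_{li}\in G'^{p+1}$. Replacing $v_i$ by $v_i-\sum_lw_lv_{il}$ leaves the sum unchanged and increases $p$. Repeating this proves \eqref{eq:strict}.

Let $u=b_\fb(s)\overline e$. Since $b_\fb(s)e\in G^1\subseteq H^1$, we have $b_\fb(s)e'\in G'^1+(w)B'$. By \eqref{eq:strict}, this gives $u\in(w)P$. Now $\nabla_{ji}e'=z_j\partial_{w_i}e'$. It follows that $\nabla_{ji}$ acts on $P$, preserves $(w)P$, and satisfies $\nabla_{ji}u=z_j\partial_{w_i}u$. Differentiating repeatedly, we obtain
\begin{equation}\label{eq:diff}
z^{(|\nu|)}\,\partial_w^\nu u\subseteq(w)P\qquad\text{for all }\nu .
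\end{equation}

If $k>\ell$, then $z_k$ acts injectively on $P/(w)P$ by Lemma~\ref{lem:finite}i). So $\partial_w^\nu u\in(w)P$ for all $\nu$, and $u=0$ by Lemma~\ref{lem:finite}ii). This says that $b_\fa\mid b_\fb$. Combined with i), it shows that the two polynomials have the same leading roots, with the same multiplicities. This proves iii).

Suppose finally that $k=\ell$. On $P/(w)P$, the operator $s$ acts as $\sum z_j\partial_{z_j}$. By \eqref{eq:euler} and \eqref{eq:diff}, for $|\nu|=d$ we have
$$\partial_w^\nu\,(s+k-1)\cdots(s+k-d)\,u=[s+k]_d\,\partial_w^\nu u\in(w)P .$$
Let $d_0=\sum_i\deg F_i$ and $u'=(s+k-1)\cdots(s+k-d_0)u$. Then $\partial_w^\nu u'\in(w)P$ for $|\nu|\le d_0$. The $F_i$ are homogeneous, so they kill $u'$. Hence every $\partial_w^\nu u'$ is an $S$-linear combination of those with $|\nu|\le d_0$, and Lemma~\ref{lem:finite}ii) gives $u'=0$. Thus $b_\fa$ divides $(s+k-1)\cdots(s+k-d_0)b_\fb$. Since the roots of $b_\fa$ are negative, ii) follows.
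\end{proof}

\section{Examples}

We close with four examples that rule out the natural strengthenings of our theorems. In all of them $X=\mathbf A^n$, the point $x$ is the origin, $\fm$ is its ideal, and $E=\sum x_i\partial_{x_i}$. We use the module $B$ over $K=\CC$, formed with the generators of whichever ideal is being discussed. We apply \eqref{eq:euler} to both the $x$ and the $z$ variables.

\begin{example}[Only the leading roots survive]
Let $\fa=\fm^N$, generated by monomials. Since $Ee=Nse$, we have
$$[Ns+n]_N\,e=[E+n]_N\,e\in D_R\fm^Ne\subseteq G^1 .$$
So $b_{\fa,0}$ divides $[Ns+n]_N$. Suppose that $n(N-2)\ge N$. A general $f$ is homogeneous with an isolated singularity, and the classical formula (see \cite{Yano}) gives $\wt b_{f,0}=\prod_{j=0}^{n(N-2)}\big(s+\frac{n+j}N\big)$. By Theorem~\ref{thm:one},
$$b_{\fa,0}=\prod_{j=0}^{N-1}\Big(s+\frac{n+j}N\Big)=\wt b_{f,0}^{\,\lead}.$$
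In particular, $-\overline\alpha_0(\fa)-1=-\frac nN-1$ is a root of $\wt b_{f,0}$ but not of $b_{\fa,0}$. Looking at the smallest root of $\wt b_{f,0}$, we see that $m$ cannot be lowered in Theorem~\ref{thm:one}.

The case $N=1$ and $k<n$, where $b_{\fa,0}=s+n$ and $b_{\fb,0}=s+k$, shows that the factor $s+k$ in Theorem~\ref{thm:several} is needed.
\end{example}

\begin{example}[Multiplicities add up]
Let $n=4$, $\fp=(x_1,x_2,x_3)$ and $\fa=\fp^2\fm^6$, generated by monomials $f_i$ of degree $8$. We show that $b_{\fa,0}$ is squarefree, while $(s+\frac32)^2$ divides $\wt b_{f,0}$ for general $f$. Thus $\wt b_{f,0}$ divides no least common multiple of shifts of $b_{\fa,0}$.

Put $\omega_i=\mathrm{ord}_\fp(f_i)-2$ and $\kappa=\sum\omega_iz_i\partial_{z_i}$, and consider the operators
$$A_1=3+\sum_{i\le3}x_i\partial_{x_i},\qquad A_2=1+x_4\partial_{x_4}.$$
The operators $A_1,A_2,\kappa,s$ commute and preserve $G^1$. On $e$ we have $A_1+A_2=8s+4$ and $A_1-\kappa=2s+3$, hence $4\kappa=3A_1-A_2-8$. The class of $e$ modulo $G^1$ is killed by
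$$[A_1]_8,\qquad[A_1]_2[A_2]_6,\qquad\kappa(\kappa-1)[A_2]_8 .$$
For the first two, this holds because $\fa$ contains $\fp^8$ and $\fp^2x_4^6$. For the third, note that $[A_2]_8=\partial_{x_4}^8x_4^8$ and
$$\kappa(\kappa-1)e=\Big(\sum\omega_iz_if_i\Big)^2e-\sum\omega_i(\omega_i-1)z_if_ie .$$
Moreover, $x_4^8f_if_j\in\fa^3$ if $\omega_i,\omega_j\ge1$, and $x_4^8f_i\in\fa^2$ if $\omega_i\ge2$.

These three polynomials define a finite reduced scheme in the $(A_1,A_2)$-plane. Indeed, the first defines the disjoint reduced lines $A_1=0,-1,\dots,-7$. The third has simple zeros on the lines $A_1=0$ and $A_1=-1$, and the second has simple zeros on the other six. Hence $b_{\fa,0}$ is squarefree.

A general $f$ defines an octic surface in $\mathbf P^3$ whose only singularity is a node at $[0:0:0:1]$. Away from the origin, the local Bernstein--Sato polynomials of $f$ therefore divide $(s+1)(s+\frac32)$. Blowing up the origin and then the strict transform of the singular line gives $\mathrm{lct}(f)=\frac12$. So $-\frac12$ is the largest root of $b_f=b_{f,0}$, and it is simple by Theorem~\ref{thm:one}.

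For a form $h$ of degree $8$, consider the meromorphic family of distributions $T_h(s)=|f|^{2s}f\,\overline h$ on $\CC^4$. A functional equation $b_f(s)f^s=L(s)f^{s+1}$ gives
\begin{equation}\label{eq:dist}
b_f(s+j)\,|f|^{2s}f^j\,\overline h=L(s+j)\big(|f|^{2s}f^{j+1}\,\overline h\big)\qquad(j\ge0).
\end{equation}
The right side is holomorphic at $s=-\frac32$ for $j\gg0$. Using this for $j\ge1$, we see that $T_h$ has at most a simple pole at $-\frac32$. The local equations show in the same way that the residue is supported at the origin. It is homogeneous of degree $-8$, hence a multiple of the Dirac distribution. For $h=f$ the residue is nonzero, because $\mathrm{lct}(f)=\frac12$. We may thus choose $h=x_4^8+cf$, with $c\in\CC$, so that $T_h$ is holomorphic at $-\frac32$. By \eqref{eq:dist} for $j=0$, multiplied by $x_4^8$, the family
$$b_f(s)\big(|f|^{2s}|x_4|^{16}+\overline c\,|f|^{2s}\,\overline f\,x_4^8\big)$$
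is holomorphic at $-\frac32$. The second summand has at most a simple pole, being a multiple of the conjugate of $T_{x_4^8}(\overline s)$.

It remains to see that $|f|^{2s}|x_4|^{16}$ has a double pole at $-\frac32$. On a radial test function $\chi$ equal to $1$ near the origin, its value is
$$\int_0^\infty\chi(\rho)\rho^{16s+23}\,d\rho\cdot\int_{S^7}|f|^{2s}|x_4|^{16}.$$
The first factor has a pole at $-\frac32$. The second is an integral over $\mathbf P^3$, to whose polar part at $-\frac32$ only the node contributes. In suitable coordinates there, the surface is defined by $q=u_1^2+u_2^2+u_3^2$. The residue of $|q|^{2s}$ at $-\frac32$ is a multiple of the Dirac distribution, again by homogeneity. It is nonzero, since $\int|q|^{2s}\exp(-|u|^2)$ is a nonzero multiple of $4^s\Gamma(s+1)\Gamma(s+\frac32)$ \cite[Theorem~6.3.1]{Igusa}. As $x_4$ does not vanish at the node, the second factor has a pole as well.
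\end{example}

\begin{example}[The factors in Theorem~\ref{thm:red}ii) are needed]
Fix $1\le i<\ell=n$ and put $q=\ell-i$. Choose pairwise coprime positive integers $a_j=qc_j+1$, for $1\le j\le\ell$, such that $a_j=1$ for $j<i$ and $\epsilon=\sum_{j\ge i}1/a_j<1$. Let
$$\fa=(f_1,\dots,f_{\ell+1})=(x_1^{a_1},\dots,x_\ell^{a_\ell},h),\qquad h=x_1^{c_1}\cdots x_\ell^{c_\ell}.$$
The simplest case is $(x_1^2,x_2^3,x_1x_2^2)$. If $x_j$ has weight $1/a_j$, then $h$ has weight $1+(1-\epsilon)/q>1$. We show that $-i$ is a root of $b_{\fa,0}$, but not of $b_{\fb,0}$, where $\fb$ is generated by $\ell$ general elements.

By \cite[\S2.10]{BMS}, the element $b_{\fa,0}(\sum s_j)\prod f_j^{s_j}$ lies in the $D_R[s_1,\dots,s_{\ell+1}]$-module generated by the elements
$$\prod_{u_j<0}\binom{s_j}{-u_j}\cdot\prod_jf_j^{s_j+u_j},\qquad u\in\ZZ^{\ell+1},\quad\sum u_j=1 .$$
Specialize $(s_j)$ to $(-1,\dots,-1,q)$. The first element becomes $b_{\fa,0}(-i)/(x_1\cdots x_\ell)$. A generator vanishes unless $u_{\ell+1}\ge-q$. In that case $\prod f_j^{u_j}$ has weight at least $\epsilon>0$, so some $x_j$ has a nonnegative exponent in the generator. Comparing the coefficients of $1/(x_1\cdots x_\ell)$ gives $b_{\fa,0}(-i)=0$.

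After row reduction, $\fb$ is generated by the $\phi_j=x_j^{a_j}+\lambda_jh$. A nonzero $D_R$-module supported at the origin has a nonzero quotient by the images of the $\partial_{x_j}$. So every root of $b_{\fb,0}$ is an eigenvalue of $s$ on $B/(G^1+\sum\partial_{x_j}B)$. This space is spanned by the monomials $x^\nu z^de$, to which we assign the weight
$$\omega=\sum_j\omega_j,\qquad\omega_j=\frac{\nu_j+1}{a_j}-d_j .$$
Monomials of sufficiently large weight lie in $G^1$, by the Brian\c{c}on--Skoda theorem. Modulo monomials of larger weight, the image of $\partial_{x_j}$ gives the relations
$$a_jz_jx_j^{a_j}\cdot x^\nu z^de\equiv(\nu_j+1)\,x^\nu z^de,$$
where $\nu_j=-1$ is allowed. They show that $s$ acts by $-\omega$ on the graded piece of weight $\omega$. They also show that a monomial vanishes in this piece if some $\omega_j$ is a nonpositive integer. If $\omega\in\ZZ$, then all $\omega_j\in\ZZ$, because the $a_j$ are pairwise coprime. Hence every integer root of $b_{\fb,0}$ is at most $-\ell$.
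\end{example}

\begin{example}[No fixed number of elements gives equality]
Let $n=2$, $k\ge1$ and $N\ge k+5$. Take a reduced form $F$ of degree $N$, with partial derivatives $F_1,F_2$, and put $\fa=(F)+\fm^{N+1}$. We show that $-\alpha=-1-\frac3N$ is a root of $b_{\fb,0}$ but not of $b_{\fa,0}$, where $\fb$ is generated by $k$ general elements. This holds for any choice of generators of $\fa$. Note that the Milnor algebra $\mathcal M=\CC[x_1,x_2]/(F_1,F_2)$ vanishes in degrees above $2N-4$, and $\dim\mathcal M_{N+1}=N-4>k$.

We start with $\fa$, using as generators $F$, with variable $z_0$, and the monomials $g_l$ of degree $N+1$, with variables $z'=(z_l)_{l\geq1}$. Put $\sigma_0=z_0\partial_{z_0}$ and $\sigma=s-\sigma_0$, so that $Ee=(Ns+\sigma)e=((N+1)s-\sigma_0)e$. We have
\begin{equation}\label{eq:ind}
z_0^p\,z'^{(a)}\,\fm^je\subseteq G^1\qquad\text{if}\quad j\ge Np+(N+1)(a+1).
\end{equation}
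This is clear for $p=0$. For $p\ge1$ it follows by induction on $p$, from $\fm^j=(F_1,F_2)\fm^{j-N+1}$ and
$$z_0F_i\,ue=-\partial_{x_i}(ue)+(\partial_{x_i}u)e-u\sum_lz_l(\partial_{x_i}g_l)e .$$

Call $v\in B$ \emph{negligible} if $q(s)v\in G^1$ for some $q\ne0$ with all roots in $\frac1{N+1}\ZZ$. Such elements form a $D_R$-module. Let $v=ue$, where $u$ is a monomial of degree $j=Np+N+1$. By \eqref{eq:ind}, we have $[\sigma_0+1]_p\,v=\partial_{z_0}^pz_0^pv\in G^{p+1}$. We also have $[E+2]_d\,v\in G^{p+1}$ for $d\gg0$. Since $(N+1)sv=(E-j+\sigma_0)v$ and these operators commute, some $q$ as above satisfies $q(s)v\in G^{p+1}$. Hence the elements of $z^{(p)}\fm^{Np+N+1}e$ are negligible. Vandermonde's identity and \eqref{eq:euler} now give
$$[Ns+2]_{N+1}\,e=\sum_p\binom{N+1}p[E+2]_{N+1-p}[-\sigma]_p\,e\ \in\ \sum_pD_R\,z'^{(p)}\fm^{Np+N+1}e .$$
So the roots of $b_{\fa,0}$ lie in $\{-\frac2N,\dots,-\frac{N+2}N\}\cup\frac1{N+1}\ZZ$, and this set does not contain $-\alpha$.

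After row reduction, $\fb=(F+h_1,h_2,\dots,h_k)$ with $h_j\in\fm^{N+1}$. Let $\overline h_j$ be the part of $h_j$ of degree $N+1$. Consider the localized Brieskorn lattice
$$\Theta=\CC[x_1,x_2,\tau^{\pm1}]\Big/\sum_i\mathrm{Im}(\partial_{x_i}-\tau F_i),$$
graded by $\deg x_i=1$ and $\deg\tau=-N$. Since $F_1,F_2$ is a regular sequence, a monomial basis of $\mathcal M$ is a basis of $\Theta$ over $\CC[\tau^{\pm1}]$. For a homogeneous $u\in\CC[x_1,x_2]$, Euler's formula gives
\begin{equation}\label{eq:theta}
N\tau Fu=(2+\deg u)\,u\qquad\text{in }\Theta .
\end{equation}
The forms of degree $N+1$ span a subspace of $\Theta_{N+1}$ of dimension at least $N-4$ modulo $\tau^{-1}x_1$ and $\tau^{-1}x_2$. So there is a linear form $\varphi$ on $\Theta_{N+1}$ that vanishes on $\tau^{-1}x_1,\tau^{-1}x_2,\overline h_1,\dots,\overline h_k$, but not on some form $u_0$ of degree $N+1$. Extend it by zero in the other degrees. On the module $B$ associated with $\fb$, define
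$$\Phi\big(u(x,z)e\big)=\varphi\big(u(x,\tau,0,\dots,0)\exp(-\tau h_1)\big).$$
Here we expand in power series, and only finitely many terms have degree $N+1$.

By construction $\Phi$ vanishes on $\partial_{x_i}B$. The operator $s$ corresponds to $\tau\partial_\tau-\tau F$, so \eqref{eq:theta} gives $\Phi\circ s=-\alpha\Phi$. For $u\in\fb^{d+1}$, the part of degree $N+1$ of $\tau^du\exp(-\tau h_1)$ is a linear combination of
$$\tau^dF^{d+1}x_i,\qquad\tau^dF^d\,\overline h_j,\qquad\tau^{d+1}F^{d+1}\,\overline h_1 .$$
By \eqref{eq:theta}, $\varphi$ vanishes on these, so $\Phi(G^1)=0$. Therefore
$$0=\Phi\big(u_0\,b_{\fb,0}(s)e\big)=b_{\fb,0}(-\alpha)\,\varphi(u_0),$$
and $-\alpha$ is a root of $b_{\fb,0}$.
\end{example}

\end{document}
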